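\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of logarithmic stability for anisotropic inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimate of Cristina and P\"aiv\"arinta that controls the jump of a Riemannian metric across the boundary of an inclusion by the change in the Dirichlet--Neumann map. The original statement needs a correction, because it conflicts with invariance under changes of variables. We prove the estimate modulo this invariance, in dimension at least three, on the part of the interface that can be reached from outside. The modulus is $|\log\delta|^{-1/4}$. The proof uses a frequency function, the Hahn--Banach theorem and one explicit test function.
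\end{abstract}

In electrical impedance tomography one tries to infer the conductivity of a body from voltages and currents measured on its surface. We model the body by a compact connected $n$-manifold $\M$ with nonempty boundary, and its conductivity by a Riemannian metric $g$. The measurements form the Dirichlet--Neumann map, which is defined by
\[
\Lambda_g(u|_{\D\M},\phi|_{\D\M})=a_g(u,\phi):=\int_{\M}g(\nabla u,\nabla\phi)\,d\mathrm{vol}_g
\]
for $u,\phi\in H^1(\M)$ with $u$ harmonic. The definition makes sense for bounded measurable metrics.

An inclusion is a compact subdomain $\Sigma$ of the interior of $\M$ with its own metric $h$. Let $\tilde g$ equal $h$ on $\Sigma$ and $g$ elsewhere, and put
\[
\delta=\|\Lambda_g-\Lambda_{\tilde g}\|_{H^{1/2}\to H^{-1/2}}.
\]
Cristina and P\"aiv\"arinta \cite[Theorem 1]{CP} state that
\begin{equation}\label{eq:CP}
\sup_{x\in\D\Sigma}|h-g|_g(x)\le C_1|\log\delta|^{-1/C_2},\qquad
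|h-g|_g(x)=\sup_{0\ne X\in T_x\M}\frac{|h(X,X)-g(X,X)|}{g(X,X)}.
\end{equation}
We refer throughout to the arXiv version of their paper, and we read the right-hand side as $0$ when $\delta=0$.

Taken literally, \eqref{eq:CP} is false. Let $\M$ and $\Sigma$ be the Euclidean balls $\{|x|\le2\}$ and $\{|x|\le1\}$, and let $h=\Psi^*g$ with $\Psi(x)=\frac12(1+|x|^2)x$. Since $\Psi$ is a diffeomorphism of $\Sigma$ fixing $\D\Sigma$ pointwise, $\delta=0$. Yet $h=4g$ on vectors normal to $\D\Sigma$. If $n=2$, the inequality fails even for tangent vectors, because $h=4g$ gives $\delta=0$ by conformal invariance.

The argument in \cite[Lemmas 16 and 17]{CP} approaches $\D\Sigma$ along a path from $\D\M$ that stays outside $\Sigma$, and it probes $h$ in tangential directions. Accordingly, let $S$ be the part of $\D\Sigma$ that borders the components of $\M\setminus\Sigma$ meeting $\D\M$. Thus $S=\D\Sigma$ unless $\Sigma$ seals off a cavity. We prove the following corrected statement.

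\begin{thm}\label{thm:main}
Let $n\ge3$, let $\M$ and $\Sigma$ be of class $C^4$, and let $g$ and $h$ be of class $C^3$. Suppose that $g/R\le h\le Rg$ and that $h$ is $K$-Lipschitz with respect to $g$. There is a constant $C$, depending only on $\M$, $g$, $\Sigma$, $R$ and $K$, such that
\begin{equation}\label{eq:tan}
|h(X,X)-g(X,X)|\le C|\log\delta|^{-1/4}g(X,X)\qquad(x\in S,\ X\in T_x\D\Sigma).
\end{equation}
Moreover, there is a diffeomorphism $\Psi$ of $\Sigma$ fixing $\D\Sigma$ pointwise such that the inclusions $\Psi^*h$ and $h$ have the same Dirichlet--Neumann map and
\begin{equation}\label{eq:full}
\sup_{x\in S}|\Psi^*h-g|_g(x)\le C|\log\delta|^{-1/4}.
\end{equation}
If $g$ and $h$ have the same unit normal along $\D\Sigma$, or are conformal there, then $\Psi$ can be taken to be the identity.
\end{thm}

When $S=\D\Sigma$, this is \eqref{eq:CP} with $C_2=4$, up to a change of variables that the measurements cannot detect. The examples show that neither $\Psi$ nor the condition $n\ge3$ can be dropped. We make no claim about the wall of a sealed cavity. It can be reached only through the unknown metric $h$, and neither the argument of \cite{CP} nor ours applies to it.

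The inverse problem goes back to Calder\'on \cite{Cal}. For scalar conductivities, uniqueness is due to Sylvester and Uhlmann \cite{SU} and, in the plane, to Astala and P\"aiv\"arinta \cite{AP}. Isakov \cite{Isa} determined inclusions by means of singular solutions. Alessandrini and Di Cristo \cite{AD} obtained logarithmic stability for inclusions by propagating the smallness of a difference of Green functions, an object that we also use.

In the anisotropic case, Lee and Uhlmann \cite{LU} recovered the metric of $\D\M$ from the symbol of $\Lambda_g$, and Kang and Yun \cite{KY} proved stability at the boundary. Tangential information on interior interfaces is used for piecewise constant conductivities in \cite{AHG,Gar}. Recent preprints \cite{OAI,CFKU} prove uniqueness for smooth metrics. Those are qualitative results about metrics without jumps, and we do not use them.

The proof in \cite{CP} rests on a quantitative density theorem for harmonic functions. It is obtained from commutator estimates for Dirichlet--Neumann operators, an evolution equation, and an infinite iteration. R\"uland and Salo \cite{RS} derived a related density theorem from a singular value decomposition and the stability theory of the Cauchy problem \cite{ARRV}. Choulli and Takase \cite{CT} gave a short proof of logarithmic stability for the Cauchy problem from a Carleman estimate. None of these results is needed here.

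Instead we estimate the difference of two Neumann Green operators. Let $V$ be the space of real functions in $H^1(\M)$ with mean zero on $\D\M$, normed by $\|\phi\|=a_g(\phi,\phi)^{1/2}$. Define $G,\tilde G\colon V^*\to V$ and $T$ by
\[
a_g(Gf,\phi)=a_{\tilde g}(\tilde Gf,\phi)=\pair{f}{\phi}\quad(\phi\in V),\qquad T=G-\tilde G.
\]
By a \emph{collar} we mean a $C^3$ embedding $F\colon\D\M\times[0,1]\to\M$ such that $F(x,0)=x$ and $F(\D\M\times[0,1))$ misses $\Sigma$. Its inner boundary $\Gamma=F(\D\M\times\{1\})$ may touch $\Sigma$.

\begin{thm}\label{thm:transfer}
For every collar $F$ there is a constant $C=C(\M,g,R,F)$ with the following property. If $0<r\le1$ and $f\in V^*$ satisfies
\[
|\pair{f}{\phi}|\le\min\{\|\phi\|,\ r^{-1}\|\phi\|_{L^2(\Gamma)}\}\qquad(\phi\in V),
\]
then $|\pair{f}{Tf}|\le C(r+\delta e^{C/r^4})$.
\end{thm}

The functions in the range of $T$ are harmonic in the collar and have zero Neumann data on $\D\M$. The Neumann condition gives the boundary term in Rellich's identity a favourable sign. As a result, one monotonicity formula carries smallness all the way from $\D\M$ to $\Gamma$, and Theorem~\ref{thm:transfer} follows by duality. To deduce Theorem~\ref{thm:main}, we place an oscillating source $f$ on $\Gamma\cap\D\Sigma$ and compute $Gf$ and $\tilde Gf$ to leading order.

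The ingredients have earlier sources. Pushing a collar onto $\D\Sigma$ and following a frequency along it is the plan of \cite{CP}. The frequency function that we use, and its treatment by Rellich's identity, come from \cite{Agm,Alm,GL}. Turning unique continuation into approximation with a controlled cost is the idea of \cite{Rob,RS}. Oscillating test functions are standard in boundary determination \cite{KV,Bro,KY,SZ}. Our contribution is the way these are combined. The only facts about elliptic equations that we take as known are weak solvability, the trace and Poincar\'e inequalities, and classical regularity \cite{GT}.

\section{Preliminaries}

Write $a=a_g$ and $\tilde a=a_{\tilde g}$. Norms, gradients and measures refer to $g$, except in explicit coordinate computations. The letter $C$ denotes constants that may change from line to line, and that depend on $h$ only through $R$ and $K$. By the Poincar\'e inequality, $\|\cdot\|$ is equivalent to the $H^1$ norm on $V$.

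\begin{lem}\label{lem:T}
The operator $T$ has the following properties.
\begin{enumerate}
\item[(a)] It is symmetric, and $\|T\|_{V^*\to V}\le C$.
\item[(b)] Every $w\in T(V^*)$ is harmonic and $C^2$ on $\M\setminus\Sigma$, up to $\D\M$, and its normal derivative vanishes on $\D\M$.
\item[(c)] If $b\in L^2(\D\M)$ acts on $V$ by $\pair{b}{\phi}=\int_{\D\M}b\phi$, then $|\pair{b}{Tb}|\le C\delta\|b\|_{L^2(\D\M)}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The forms $a$ and $\tilde a$ are symmetric and comparable, which gives (a).

If $w=Tf$, then $a(w,\phi)=(\tilde a-a)(\tilde Gf,\phi)$ for $\phi\in V$. Both sides vanish on constants, so the identity holds for all $\phi\in H^1(\M)$. The right side is an integral over $\Sigma$. Hence $w$ is a weak solution of $\Delta w=0$ in $\M\setminus\Sigma$ with zero Neumann data on $\D\M$. Since $g$ is $C^3$ and $\M$ is $C^4$, Schauder regularity gives (b).

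For (c), note that $u=Gb$ is $g$-harmonic and $\tilde u=\tilde Gb$ is $\tilde g$-harmonic. Therefore
\[
\pair{b}{Tb}=\pair{b}{u}-\pair{b}{\tilde u}=\tilde a(\tilde u,u)-a(u,\tilde u)=(\Lambda_{\tilde g}-\Lambda_g)(u|_{\D\M},\tilde u|_{\D\M}).
\]
Both traces have $H^{1/2}$ norm at most $C\|b\|_{L^2(\D\M)}$.
\end{proof}

The next lemma is needed only to pass from \eqref{eq:tan} to \eqref{eq:full}. Let $\nu_g$ and $\nu_h$ be the unit normals of $\D\Sigma$ that point into $\Sigma$.

\begin{lem}\label{lem:gauge}
There is a diffeomorphism $\Psi$ of $\Sigma$ that fixes $\D\Sigma$ pointwise and satisfies $d\Psi(\nu_g)=\nu_h$.
\end{lem}

\begin{proof}
Choose a function $s$ on $\Sigma$ with $s=0$ and $ds(\nu_g)=1$ on $\D\Sigma$, and put $\beta=ds(\nu_h)>0$. Extend the vector field
\[
Z=\frac{\log\beta}{\beta-1}\,(\nu_h-\nu_g)
\]
from $\D\Sigma$ to $\Sigma$, the quotient being $1$ where $\beta=1$. Let $\Psi$ be the time-one map of $sZ$. It fixes $\D\Sigma$, and there $d\Psi=\exp(Z\otimes ds)$. Since $ds(Z)=\log\beta$, we get $d\Psi(\nu_g)=\nu_g+\frac{\beta-1}{\log\beta}Z=\nu_h$.
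\end{proof}

\section{The frequency function on a collar}

Fix a collar $F$ and define $\rho$ on its image by $\rho(F(x,t))=t$. Put $\Gamma_t=\{\rho=t\}$, $U_t=\{\rho<t\}$ and $\nu=\nabla\rho/|\nabla\rho|$. Then $\Gamma_0=\D\M$ and $\Gamma_1=\Gamma$.

\begin{lem}\label{lem:freq}
For every $w\in T(V^*)$ and $0<\varepsilon\le1$,
\[
\|w\|_{L^2(\Gamma)}\le C\varepsilon\|w\|+e^{C/\varepsilon^2}\|w\|_{L^2(\D\M)}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:T}(b), $w$ is $C^2$ and harmonic in $U_1$, with $\D_\nu w=0$ on $\Gamma_0$. Set
\[
H(t)=\int_{\Gamma_t}w^2|\nabla\rho|,\qquad D(t)=\int_{U_t}|\nabla w|^2,\qquad I(t)=\int_{\Gamma_t}\frac{(\D_\nu w)^2}{|\nabla\rho|}.
\]
As $w\in H^1(\M)$, the functions $H$ and $D$ are continuous on $[0,1]$. For $t<1$ we apply the divergence theorem on $U_t$ to three vector fields.

The field $w\nabla w$ gives $D(t)=\int_{\Gamma_t}w\,\D_\nu w$. By the Cauchy--Schwarz inequality, $D^2\le HI$.

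The field $w^2\nabla\rho$, together with the coarea formula, gives
\begin{equation}\label{eq:H}
H'(t)=\int_{\Gamma_t}\Big(2w\,\D_\nu w+w^2\frac{\Delta\rho}{|\nabla\rho|}\Big),\qquad\text{so}\qquad |H'-2D|\le CH.
\end{equation}

The third field is $W=|\nabla w|^2X-2(Xw)\nabla w$, where $X=\nu/|\nabla\rho|$. The Hessian of $w$ cancels in its divergence, leaving
\[
\dv W=|\nabla w|^2\dv X-2g(\nabla_{\nabla w}X,\nabla w)\ge-C|\nabla w|^2.
\]
The flux of $W$ through $\Gamma_t$ in the direction $\nu$ is
\[
\int_{\Gamma_t}\frac{|\nabla w|^2-2(\D_\nu w)^2}{|\nabla\rho|}=D'(t)-2I(t).
\]
At $t=0$ this is nonnegative, by the Neumann condition. Hence
\begin{equation}\label{eq:D}
D'\ge2I-CD.
\end{equation}

For $\eta>0$ let $N=D/(H+\eta)$. Since $I\ge D^2/(H+\eta)$, the inequalities \eqref{eq:H} and \eqref{eq:D} give
\[
N'=\frac{D'-NH'}{H+\eta}\ge(2N^2-CN)-N(2N+C)=-2CN.
\]
Thus $N(t)\le CN(1)$ on $[0,1]$.

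Suppose that $H(1)>\varepsilon^2D(1)$. Then $N(1)\le\varepsilon^{-2}$, and by \eqref{eq:H},
\[
(\log(H+\eta))'\le2N+C\le C\varepsilon^{-2}.
\]
Integrating and letting $\eta\to0$, we find $H(1)\le e^{C/\varepsilon^2}H(0)$. So in every case
\[
H(1)\le\varepsilon^2D(1)+e^{C/\varepsilon^2}H(0).
\]
This proves the lemma, since $|\nabla\rho|$ is bounded above and below and $D(1)\le\|w\|^2$.
\end{proof}

\section{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Lemma~\ref{lem:freq} with $\varepsilon=r^2$ gives
\[
|\pair{f}{w}|\le Cr\|w\|+e^{C/r^4}\|w\|_{L^2(\D\M)}\qquad(w\in T(V^*)).
\]
Apply the Hahn--Banach theorem to the subspace $\{(w,w|_{\D\M}):w\in T(V^*)\}$ of $V\oplus L^2(\D\M)$. It yields $q\in V^*$ and $b\in L^2(\D\M)$ such that
\[
\|q\|_{V^*}\le Cr,\qquad\|b\|_{L^2(\D\M)}\le e^{C/r^4},
\]
and $f-q-b$ annihilates $T(V^*)$. As $T$ is symmetric, it follows that $\pair{f-q}{T(f-q)}=\pair{b}{Tb}$. In other words,
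\[
\pair{f}{Tf}=\pair{b}{Tb}+2\pair{q}{Tf}-\pair{q}{Tq}.
\]
By Lemma~\ref{lem:T}(c), the first term is at most $C\delta e^{C/r^4}$ in absolute value. By Lemma~\ref{lem:T}(a) and $\|f\|_{V^*}\le1$, the other two are $O(r)$.
\end{proof}

\begin{lem}\label{lem:collar}
For each $p\in S$ there is a collar whose inner boundary contains a neighbourhood of $p$ in $\D\Sigma$.
\end{lem}

\begin{proof}
Join a point $x_0\in\D\M$ to $p$ by an embedded arc that is transversal to $\D\M$ and $\D\Sigma$ at its ends and otherwise avoids $\D\M\cup\Sigma$. Extend its velocity to a $C^3$ vector field on $\M$ pointing strictly inwards along $\D\M$, and let $\Phi_s$, $s\ge0$, be the flow. Trajectories never return to $\D\M$, so $(x,s)\mapsto\Phi_s(x)$ is an injective immersion of $\D\M\times[0,\infty)$.

Let $\ell(x)\in(0,\infty]$ be the first time at which the trajectory of $x\in\D\M$ meets $\Sigma$. Then $\inf\ell>0$, and by transversality $\ell$ is finite and $C^3$ near $x_0$. Using a cutoff, choose $\tau\in C^3(\D\M)$ with $0<\tau\le\ell$ everywhere and $\tau=\ell$ near $x_0$. Then $F(x,t)=\Phi_{t\tau(x)}(x)$ is a collar. Near $x_0$, the map $F(\cdot,1)$ is a local diffeomorphism into $\D\Sigma$ that sends $x_0$ to $p$.
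\end{proof}

We now work in a chart $y=(y',y_n)$ in which $\Sigma=\{y_n\ge0\}$. For a positive definite $n\times n$ matrix $m$, let $m'=(m_{ij})_{i,j<n}$ be its tangential block, and let $\adj m'=(\det m')(m')^{-1}$. For $\xi\in\RR^{n-1}\times\{0\}$ put
\[
\sigma_m(\xi)=\big((\adj m')\xi\cdot\xi\big)^{1/2}.
\]
The conductivity matrix of $m$ is $\gamma=\sqrt{\det m}\,m^{-1}$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
\sigma_m(\xi)^2=\gamma_{nn}\,\gamma\xi\cdot\xi-(\gamma\xi\cdot e_n)^2,
\end{equation}
because $(m^{-1})_{nn}=\det m'/\det m$ and the Schur complement of this entry in $m^{-1}$ is $(m')^{-1}$. From here on we allow complex functions, and we extend all pairings and dot products bilinearly.

\begin{lem}\label{lem:source}
Let $P\subset\D\Sigma$ be a compact subset of the chart. There are $r_0,C>0$ such that, for every $p\in P$, every unit vector $\xi\in\RR^{n-1}\times\{0\}$ and every $0<r\le r_0$, some complex functional $f$ satisfies
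\begin{gather}
|\pair{f}{\phi}|\le C\min\{\|\phi\|,\ r^{-1}\|\phi\|_{L^2(\D\Sigma\cap\{|y-p|<r\})}\}\qquad(\phi\in V),\label{eq:size}\\
\Big|\pair{\bar f}{Gf}-\frac1{2\sigma_{g(p)}(\xi)}\Big|+\Big|\pair{\bar f}{\tilde Gf}-\frac1{\sigma_{g(p)}(\xi)+\sigma_{h(p)}(\xi)}\Big|\le Cr.\label{eq:asym}
\end{gather}
\end{lem}

\begin{proof}
Translate $p$ to the origin. Fix a real $\psi_0\in C_c^\infty(\{|y|<1\})$ with $\int\psi_0(y',0)^2\,dy'=1$, and set
\[
k=r^{-2},\qquad\psi(y)=r^{(3-n)/2}\psi_0(y/r),\qquad
\pair{f}{\phi}=\int_{y_n=0}(k\psi-i\D_\xi\psi)\,e^{ik\xi\cdot y}\phi\,dy'.
\]
Then $k\int_{y_n=0}\psi^2\,dy'=1$, and the density of $f$ has $L^2$ norm at most $C/r$. This gives the second bound in \eqref{eq:size}. Note that $f$ does not depend on the metric. We compute $\tilde Gf$; the computation of $Gf$ is the special case $h=g$.

Let $\gamma_+$ and $\gamma_-$ be the conductivity matrices of $h(p)$ and $g(p)$. Write $\sigma_+=\sigma_{h(p)}(\xi)$, $\sigma_-=\sigma_{g(p)}(\xi)$ and $\sigma=\sigma_++\sigma_-$. These numbers lie in $[1/C,C]$. Define
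\[
\zeta_\pm=\xi+\frac{-\gamma_\pm\xi\cdot e_n\pm i\sigma_\pm}{(\gamma_\pm)_{nn}}\,e_n,\qquad\theta_\pm=\gamma_\pm\zeta_\pm.
\]
By \eqref{eq:schur},
\begin{equation}\label{eq:theta}
\theta_\pm\cdot\zeta_\pm=0,\qquad\theta_\pm\cdot e_n=\pm i\sigma_\pm.
\end{equation}
Put $E=e^{ik\zeta_\pm\cdot y}$ on $\{\pm y_n\ge0\}$ and $v=\psi E$. The function $v$ is Lipschitz and is supported in the interior of $\M$, so it belongs to the complexification of $V$. Since $|E|\le e^{-k|y_n|/C}$, we have
\[
\|kv\|_{L^2}^2\le Ck^2r^{3-n}r^{n-1}k^{-1}=C,\qquad
\|E\nabla\psi\|_{L^2}^2\le Cr^{1-n}r^{n-1}k^{-1}=Cr^2.
\]
Now $\nabla v=ikv\,\zeta_\pm+E\nabla\psi$, and in particular $\D_\xi v=ikv+E\,\D_\xi\psi$. Using \eqref{eq:theta}, we obtain
\[
\|v\|\le C,\qquad\gamma_\pm\nabla v=\theta_\pm\D_\xi v+O_{L^2}(r),\qquad\D_{\theta_\pm}v=O_{L^2}(r),
\]
where $\D_\theta=\theta\cdot\nabla$. On the support of $v$, the conductivity matrix of $\tilde g$ differs from $\gamma_\pm$ by $O(r)$, by the Lipschitz bounds. Therefore
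\[
\tilde a(v,\phi)=\sum_\pm\int_{\pm y_n>0}\big(\D_\xi v\,\D_{\theta_\pm}\phi-\D_{\theta_\pm}v\,\D_\xi\phi\big)\,dy+O(r)\|\phi\|.
\]
The integrand equals $\D_{\theta_\pm}(\phi\,\D_\xi v)-\D_\xi(\phi\,\D_{\theta_\pm}v)$. As $\xi$ is tangential, the integral over $\{\pm y_n>0\}$ is
\[
\mp(\theta_\pm\cdot e_n)\int_{y_n=0}\phi\,\D_\xi v\,dy'=\sigma_\pm\int_{y_n=0}(-i\D_\xi v)\,\phi\,dy'=\sigma_\pm\pair{f}{\phi}.
\]
Thus $\tilde a(v-\sigma\tilde Gf,\phi)=O(r)\|\phi\|$. Taking for $\phi$ the complex conjugate of $v-\sigma\tilde Gf$ gives
\[
\|v-\sigma\tilde Gf\|\le Cr.
\]
In particular $\|\tilde Gf\|\le C$, so $\|f\|_{V^*}\le C$. This completes the proof of \eqref{eq:size}. Finally,
\[
\pair{\bar f}{v}=\int_{y_n=0}(k\psi^2+i\psi\,\D_\xi\psi)\,dy'=1.
\]
Hence $\sigma\pair{\bar f}{\tilde Gf}=1+O(r)$, which gives \eqref{eq:asym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $S$ is a union of components of $\D\Sigma$, so it is compact. By Lemma~\ref{lem:collar}, it is covered by finitely many compact sets $P$ with two properties: $P$ lies in a chart as above, and a neighbourhood of $P$ in $\D\Sigma$ lies in the inner boundary $\Gamma$ of some collar. These choices do not involve $h$. Take $r_0\le1$ so small that Lemma~\ref{lem:source} applies to every $P$ and that $\D\Sigma\cap\{|y-p|<r_0\}\subset\Gamma$ for $p\in P$.

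Fix $p\in P$, a unit vector $\xi$ and $0<r\le r_0$. Let $f=f_1+if_2$ be given by Lemma~\ref{lem:source}, with $f_1$ and $f_2$ real. By symmetry, $\pair{\bar f}{Tf}=\pair{f_1}{Tf_1}+\pair{f_2}{Tf_2}$. By \eqref{eq:size}, Theorem~\ref{thm:transfer} applies to $f_1/C$ and $f_2/C$. Together with \eqref{eq:asym} it gives, for a fixed constant $C_0$,
\[
\Big|\frac1{2\sigma_{g(p)}(\xi)}-\frac1{\sigma_{g(p)}(\xi)+\sigma_{h(p)}(\xi)}\Big|\le C\omega,\qquad\omega=r+\delta e^{C_0/r^4}.
\]
The numbers $\sigma_{g(p)}(\xi)$ and $\sigma_{h(p)}(\xi)$ lie in $[1/C,C]$, so their squares differ by at most $C\omega$. As $\xi$ is arbitrary,
\[
|\adj h'(p)-\adj g'(p)|\le C\omega.
\]
Since $n\ge3$, the matrix $m'$ is recovered from $A=\adj m'$ by $m'=(\det A)^{1/(n-2)}A^{-1}$. This expression is Lipschitz in $A$ on $\{C^{-1}\le A\le C\}$. Consequently
\[
|h'(p)-g'(p)|\le C\big(r+\delta e^{C_0/r^4}\big)\qquad(0<r\le r_0).
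\]

If $\delta=0$, let $r\to0$. If $0<\delta\le\delta_0:=e^{-2C_0/r_0^4}$, take $r^4=2C_0/|\log\delta|$. The bound then becomes $C(|\log\delta|^{-1/4}+\delta^{1/2})\le C|\log\delta|^{-1/4}$. If $\delta>\delta_0$, then $|\log\delta|\le C$, because $h\le Rg\le R^2h$ bounds $\delta$ from above; in this case \eqref{eq:tan} follows from $|h-g|_g\le R$. This proves \eqref{eq:tan}.

Now let $\Psi$ be given by Lemma~\ref{lem:gauge}. Extended by the identity, it is a bi-Lipschitz homeomorphism of $\M$ fixing $\D\M$. So replacing $h$ by $\Psi^*h$ does not change the Dirichlet--Neumann map. Along $\D\Sigma$, the metric $\Psi^*h$ agrees with $h$ on tangent vectors and has unit normal $\nu_g$. Hence $(\Psi^*h-g)(\nu_g,\cdot)=0$, and \eqref{eq:full} follows from \eqref{eq:tan}. If $\nu_h=\nu_g$, or if $h$ is conformal to $g$ along $\D\Sigma$, then the supremum defining $|h-g|_g$ is already attained on tangent vectors, and no change of variables is needed.
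\end{proof}

\end{document}
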